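# Semantic tree-width and path-width of UC2RPQs are ExpSpace-complete

Claude

*Autonomous unpublished manuscript*

## 1. Previous and new results

A union of conjunctive two-way regular path queries (UC2RPQ) has *semantic tree-width at most $k$* if it is equivalent to a UC2RPQ whose disjuncts have tree-width at most $k$. Semantic path-width is defined likewise. In the *one-way* variants, both queries must be UCRPQs. This gives four decision problems.

**Previous results.**

- Barceló, Romero and Vardi [1] proved ExpSpace-completeness for two-way tree-width and $k=1$.
- Figueira and Morvan [2] proved that, for each fixed $k\ge1$, all four problems are ExpSpace-hard and in 2ExpSpace, and ExpSpace-complete for $k=1$. For $k\ge2$, their equivalent query is a doubly exponential union of exponentially large disjuncts. They ask whether the tree-width problem is ExpSpace-complete for $k>1$ [2, §10.1].
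- Romero, Barceló and Vardi [3] obtain singly exponential rewritings at the price of roughly doubling the width. Feier, Gogacz and Murlak [4] evaluate queries of semantic tree-width $k$ in time singly exponential in the query. They represent a doubly exponential equivalent union by a singly exponential Datalog program.

I know of no improvement on the 2ExpSpace bound for any $k\ge2$. Apart from [2], this account of the literature is from memory.

**New results.** Let $\|\Gamma\|$ be the encoding length of $\Gamma$. Let $n$ be the maximum, over its disjuncts, of the number of variables plus the number of atoms. Put
$$s=21n^2,\qquad b=4ns\cdot\min\{2^s,(s+1)^{k+1}\}.$$

**Theorem 1.** All four problems are in ExpSpace, even when $k$ is part of the input. Hence they are ExpSpace-complete, both for every fixed $k\ge1$ and with $k$ in the input.

**Theorem 2.** In each of the four settings, if $\Gamma$ has semantic width at most $k$, then one can compute in exponential space an equivalent union of width at most $k$ such that:

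- its total size is $2^{\mathrm{poly}(\|\Gamma\|)}$, for a polynomial independent of $k$;
- each disjunct has at most $b$ variables, which is $O(n^{2k+5})$ for fixed $k$.

Theorem 1 closes the gap in the main theorem of [2] and in its path-width analogue. Theorem 2 removes one exponential from the size of the rewriting without increasing the width.

**Method.** The algorithm of [2] builds the maximal under-approximation of an arbitrary query. We instead use the hypothesis that $\Gamma$ is *equivalent* to a query $\Delta$ of small width. Applying the two containments alternately gives an infinite chain of databases, from which Hall's and Ramsey's theorems extract a normal form (§3). The normal form shows that every answer to $\Gamma$ has a small-width witness whose variables take only $O(n^2)$ distinct values (§4). So the final containment test needs only polynomially many atoms per disjunct (§§5–6).

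## 2. Conventions and cited facts

We treat the four settings together. *Width* means tree-width throughout, or path-width throughout. Both are monotone under graph minors. For a finite edge alphabet $\Sigma$, let $\mathbb B=\Sigma\cup\Sigma^-$ in the two-way setting and $\mathbb B=\Sigma$ in the one-way setting.

A *query* is a conjunction of atoms $x\xrightarrow{L}y$, with $L\subseteq\mathbb B^*$ given by an NFA, together with a tuple of output variables. Its width is that of its underlying graph. A *union* is a finite union of queries of the same arity. We write $\sqsubseteq$ for containment and $\equiv$ for equivalence. We assume that every disjunct of $\Gamma$ has a variable, since otherwise $\Gamma$ is trivially true.

A *database* is a finite $\Sigma$-labelled directed multigraph with a distinguished tuple of vertices. A walk may follow an $a$-edge forwards, reading $a$, or backwards, reading $a^-$. We write $G\models\Gamma$ if the distinguished tuple is an answer to $\Gamma$. Homomorphisms map vertices to vertices and edges to edges, preserving sources, targets, labels and the tuple. They preserve satisfaction of queries. Allowing parallel edges does not affect containment.

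A *word graph* consists of a finite set of *nodes*, a tuple of nodes, and a finite multiset of *arcs* $x\xrightarrow{w}y$ with $w\in\mathbb B^+$. We regard it as a database by drawing each arc as a path spelling $w$, with fresh interior vertices. Thus every node is a vertex, but not conversely.

- An arc is a *loop* if its ends coincide, and a *link* otherwise.
- The *skeleton* is the simple graph on the nodes in which the ends of each link are adjacent.
- For an arc $\pi$, we write $\pi(p)$ for the vertex at position $p$, and $\pi[p,q]$ for a subpath or its label.
- Adding an arc with empty label means identifying its ends.

An *expansion* of a union is a word graph obtained by choosing a disjunct and a word from the language of each atom. Its skeleton is a minor of the graph of that disjunct. As usual, $G\models\Gamma$ if and only if some expansion of $\Gamma$ maps homomorphically to $G$.

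We use two results from [2].

**Fact A** ([2, Proposition 3.11], derived from [5]). Containment $\Gamma_1\sqsubseteq\Gamma_2$ of UC2RPQs is decidable in nondeterministic space $O(\|\Gamma_1\|+\|\Gamma_2\|^{ca})$. Here $c$ is a constant and $a$ is the maximum number of atoms in a disjunct of $\Gamma_2$.

**Fact B** ([2, Lemma 9.1]).  For every fixed $k\ge1$, all four problems are ExpSpace-hard.

Our main structural result does not mention width.

**Theorem 3 (small images).** Let $\Gamma\equiv\Delta$ be unions, and let $G\models\Gamma$. There are a word graph $P$ and a homomorphism $\mu:P\to G$ such that:

1. $P\models\Gamma$;
2. the skeleton of $P$ is a minor of the graph of a disjunct of $\Delta$;
3. $\mu$ takes at most $s=21n^2$ values on the nodes of $P$.

The bound depends only on $\Gamma$, however large $\Delta$ is.

## 3. A normal form

A walk *traverses* an oriented simple path $\lambda$ if it uses only edges of $\lambda$, starts at its first vertex and ends at its last. It may go back and forth.

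If a walk traverses $\lambda$, then some subwalk traverses any given subpath $\lambda'$. To see this, stop at the first visit to the end of $\lambda'$, and start at the last preceding visit to its beginning.

**Lemma 4.** Let $\Gamma\equiv\Delta$ and $G\models\Gamma$. There are word graphs $H',H$, an expansion $E$ of $\Delta$ with node set $X$, and homomorphisms
$$H'\xrightarrow{g}E\xrightarrow{h}H\xrightarrow{\psi}G$$
with the following properties, where $f=h\circ g$ and $\varphi=\psi\circ f$.

- **(a)** $H'\models\Gamma$. The graphs $H'$ and $H$ have the same node set $V$, with $|V|\le n$, and $f$ is the identity on $V$.
- **(b)** They have the same number $r\le n$ of links, namely $\pi_1,\dots,\pi_r$ in $H'$ and $\lambda_1,\dots,\lambda_r$ in $H$. The number of loops is unrestricted.
- **(c)** Each $\pi_e$ is a concatenation $L_eM_eR_e$ such that $f(M_e)$ traverses $\lambda_e$.
- **(d)** Each $W\in\{L_e,R_e\}$ is a concatenation of at least $|X|$ subpaths, possibly of length zero, each of which has the same vertex image under $\varphi$ as $W$.

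**Proof.** A *tower* is an infinite sequence of homomorphisms
$$G\leftarrow D_0\leftarrow D_1\leftarrow\cdots$$
in which every $D_i$ satisfies $\Gamma$ and, for each $i$ and all sufficiently large $j$, the composite $D_j\to D_i$ factors through an expansion of $\Delta$. Maps between levels, and maps to $G$, are always these composites.

Two operations produce new towers. First, we may pass to an infinite subsequence. Second, if infinitely many of the maps factor as $D_{i+1}\to D_i'\to D_i$, then the databases $D_i'$ form a tower. Indeed, $D_i'$ satisfies $\Gamma$ because $D_{i+1}$ does, and the factorization condition is inherited by composition.

There is a tower of expansions of $\Gamma$. Choose an expansion $D_0\to G$. Since $D_i\models\Delta$, some expansion $E_i$ of $\Delta$ maps to $D_i$. Since $E_i\models\Gamma$, some expansion $D_{i+1}$ of $\Gamma$ maps to $E_i$.

*Step 1: fixing the nodes.* Pass to a subsequence in which all $D_i$ have the same number of nodes, and enumerate these as $v^i_1,\dots,v^i_d$.

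Each $D_i$ is finite. By a diagonal argument, we may therefore assume that the image of $v^j_c$ in $D_i$ is the same for all $j>i$. Call this vertex $t^i_c$, and put $T_i=\{t^i_1,\dots,t^i_d\}$.

Both $v_c^{i+1}$ and $t_c^{i+1}$ map to $t_c^i$. In particular, $T_{i+1}$ maps onto $T_i$. Since $|T_i|\le d$, we can discard finitely many levels so that all these surjections are bijections.

Form $H_i$ from $D_{i+1}$ as follows. Make the vertices of $T_{i+1}$ into nodes, splitting arcs where necessary. Then identify $v_c^{i+1}$ with $t_c^{i+1}$ for every $c$. Splitting adds at most $d$ arcs, so $H_i$ has at most $n$ arcs. The tower map factors as
$$D_{i+1}\to H_i\to D_i .$$

The first map sends $T_{i+1}$ onto the nodes of $H_i$, and the second sends those nodes onto $T_i$. The composite is a bijection, so both are bijections. Hence $H_{i+1}\to D_{i+1}\to H_i$ is a bijection on nodes.

After renaming, we have a tower of word graphs on a common node set $V$, with $|V|\le n$, whose maps fix $V$ pointwise. Call such a tower a *$V$-tower*.

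*Step 2: matching the links.* Let $r\le n$ be least such that some $V$-tower $(H_i)$ has at most $r$ links at every level, and take such a tower.

By minimality, only finitely many levels have fewer than $r$ links. Likewise, only finitely many maps $H_{i+1}\to H_i$ factor, by maps fixing $V$, through a word graph on $V$ with fewer than $r$ links. Discard an initial segment containing all these exceptions.

Say that a link $\pi$ of $H_{i+1}$ *crosses* a link $\lambda$ of $H_i$ if the image of a subpath of $\pi$ traverses $\lambda$ in one of the two directions. For a set $F$ of links of $H_{i+1}$, let $N(F)$ be the set of links they cross. We claim that $|N(F)|\ge|F|$.

Cut every link in $F$ at all positions mapped into $V$. The image of each piece stays within one arc of $H_i$. If the ends of the piece have different images, that arc is a link in $N(F)$. Build a word graph $H''$ on $V$ from:

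- the arcs of $H_{i+1}$ outside $F$;
- a copy of each link in $N(F)$;
- for each piece whose two ends map to the same node $v$, a new loop at $v$ with the label of that piece.

The map $H_{i+1}\to H_i$ factors through $H''$: send each piece to its new loop, or along its image in the copied link. Since $H''$ has $r-|F|+|N(F)|$ links, the claim follows.

By Hall's theorem, crossing contains a perfect matching between the links of consecutive levels. We can thus number and orient the links, level by level, so that a subpath of link $e$ of $H_{i+1}$ maps to a traversal of link $e$ of $H_i$. In the two-way setting, reversing an arc and inverting its label does not change the database. In the one-way setting, all crossings go forwards, so no reversal is needed.

*Step 3: nested traversals.* For each $e$ and $j$, we choose nested subpaths
$$I^e_{j,0}\subseteq I^e_{j,1}\subseteq\dots\subseteq I^e_{j,j}$$
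of link $e$ of $H_j$, the last being the whole link.

Given these at level $j$, use Step 2 to choose $I^e_{j+1,j}$ mapping to a traversal of $I^e_{j,j}$. Then, for $i=j-1,\dots,0$, choose $I^e_{j+1,i}\subseteq I^e_{j+1,i+1}$ mapping to a traversal of $I^e_{j,i}$. By composition,
$$I^e_{j',i}\text{ maps to a traversal of }I^e_{j,i}\qquad(i\le j\le j').\tag{1}$$

*Step 4: Ramsey's theorem.* For $i<j$, consider the prefix of link $e$ of $H_j$ ending at the first vertex of $I^e_{j,i}$. Let $A^e_{j,i}$ be its vertex image in $G$. Define $B^e_{j,i}$ in the same way from the suffix starting at the last vertex of $I^e_{j,i}$.

Colour the pair $\{i,j\}$ by $(A^e_{j,i},B^e_{j,i})_{e\le r}$. There are finitely many colours because $G$ is finite. Pass to an infinite homogeneous subsequence and renumber. Property (1) persists, and now $A^e_{j,i}=A^e$ and $B^e_{j,i}=B^e$ for all $i<j$.

Choose $N\ge1$ so large that $H_N\to H_0$ factors through an expansion $E$ of $\Delta$, and that no disjunct of $\Delta$ has more than $N$ variables. Put $H'=H_N$, $H=H_0$ and $M_e=I^e_{N,0}$. Then (a)–(c) hold, and $|X|\le N$.

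For (d), let $a_i$ be the first position of $I^e_{N,i}$, so that $0=a_N\le\dots\le a_0$. The path $L_e=\pi_e[0,a_0]$ has image $A^e$. It is the concatenation of the $N$ paths $\pi_e[a_{i+1},a_i]$.

The path $\pi_e[a_{i+1},a_i]$ lies in $I^e_{N,i+1}$. By (1), its image in $H_{i+1}$ is a walk within link $e$, from the first vertex of that link to the first vertex of $I^e_{i+1,i}$. This walk visits the entire prefix between those vertices. Its image in $G$ therefore contains $A^e_{i+1,i}=A^e$, and so equals $A^e$. The argument for $R_e$ is symmetric. ∎

## 4. Proof of Theorem 3

Fix the objects of Lemma 4. We will move the images of the nodes of $E$ into a small set. Many links of $H'$ may pass through one node, and its new image must suit all of them. Property (d) makes the parts $L_e$ and $R_e$ flexible. Only the parts $M_e$ are rigid, and by (c) they run over different links of $H$.

### 4.1 Pinned nodes and stops

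Call an arc of $E$ *special* if its interior contains a vertex of $g(V)$. Let $Z\subseteq X$ consist of $g(V)\cap X$ and the ends of the special arcs. Then $|Z|\le2n$, and $Z$ contains the distinguished tuple of $E$.

Let $\pi$ be an arc of $H'$. If $g(\pi)$ avoids $X$, it lies inside a special arc. Otherwise, let $p_{\rm in}$ and $p_{\rm out}$ be the first and last positions of $\pi$ mapped into $X$, and let $x_{\rm in}$ and $x_{\rm out}$ be their images.

Either $p_{\rm in}=0$, or $g(\pi[0,p_{\rm in}])$ runs within one special arc, from its interior to its end $x_{\rm in}$. The symmetric statement holds for $p_{\rm out}$. Thus $x_{\rm in},x_{\rm out}\in Z$. If $\pi$ is a loop, these two nodes are equal or are the ends of one special arc.

Now let $\pi=\pi_e$ be a link whose image meets $X$. Successive nodes visited by $g(\pi_e)$ are equal or adjacent in the skeleton of $E$. Erasing cycles gives a simple path
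$$x_{\rm in}=x_0,x_1,\dots,x_l=x_{\rm out}$$
in that skeleton, and positions $p_0<\dots<p_l$ with $g(\pi_e(p_i))=x_i$. Call $x_i$ a *stop* of $\pi_e$, with position $p_i$. A node is a stop of a given link at most once, so each link has at most $|X|$ stops.

### 4.2 Moving the nodes

**Claim.** There is a map $\mu$ from $X$ to the vertices of $G$ such that:

- $\mu$ takes at most $21n^2$ values;
- $\mu=\psi\circ h$ on $Z$;
- for each link $\pi_e$ with stops $x_0,\dots,x_l$, there are positions $q_0\le\dots\le q_l$ with $\varphi(\pi_e(q_i))=\mu(x_i)$.

**Proof.** Let $\mathcal C$ consist of the vertex sets of the $2r$ walks $f(L_e)$ and $f(R_e)$. Each of these walks meets $V$. Consequently, every $C\in\mathcal C$ has two properties:

- it meets the interior of each link of $H$ in the union of an initial and a final interval;
- if it contains an interior vertex of a loop at $v$, then it contains $v$.

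Cut the interior of each link of $H$ between any two consecutive vertices that differ in membership in some $C\in\mathcal C$. Also cut on both sides of each vertex of $h(Z)$. This gives at most $r(4r+1)+2|Z|$ intervals in total. These intervals, and the singletons $\{v\}$ for $v\in V$, are the *cells*.

For a position $p$ in $M_e$, let $p^\circ\le p$ be the earliest position in $M_e$ such that $f$ maps all of $\pi_e[p^\circ,p]$ into one cell. The function $p\mapsto p^\circ$ is nondecreasing. Since $f(M_e)$ traverses $\lambda_e$, the vertex $f(\pi_e(p^\circ))$ is an end of that cell.

For $x\in X$, define a vertex $\nu(x)$ of $H$ by the first applicable rule.

1. If $x\in Z$ or $h(x)\in V$, put $\nu(x)=h(x)$.
2. If $h(x)$ is interior to a loop at $v$, put $\nu(x)=v$.
3. Otherwise $h(x)$ lies in a cell $J$ inside a unique link $\lambda_e$. If $x$ is a stop of $\pi_e$ whose position $p$ lies in $M_e$, put $\nu(x)=f(\pi_e(p^\circ))$. If not, let $\nu(x)$ be either end of $J$.

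Put $\mu=\psi\circ\nu$. It agrees with $\psi\circ h$ on $Z$. Every value of $\nu$ lies in $V\cup h(Z)$ or is an end of a cell. The number of values is therefore at most
$$n+2n+2\bigl(n(4n+1)+4n\bigr)=8n^2+13n\le21n^2.$$

Each of the three rules ensures that
$$h(x)\in C\ \Longrightarrow\ \nu(x)\in C\qquad(C\in\mathcal C).\tag{2}$$

It remains to choose the positions $q_i$ on $\pi_e$.

If $p_i$ lies in $M_e$, put $q_i=p_i^\circ$. Here $h(x_i)$ lies on $\lambda_e$, so rule 2 does not apply. We have $f(\pi_e(q_i))=\nu(x_i)$: under rule 1 because the cell is a singleton, and under rule 3 by definition.

If $p_i$ precedes $M_e$, then $h(x_i)\in f(L_e)$. By (2), $\mu(x_i)\in\varphi(L_e)$. There are at most $|X|$ such stops. By (d), we can choose their positions $q_i$ in successive subpaths of $L_e$. Stops after $M_e$ are treated in the same way using $R_e$.

The resulting positions are nondecreasing. ∎

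### 4.3 Building $P$

Start with the node set $X$ and the distinguished tuple of $E$. Add arcs as follows.

**(i)** Copy every special arc of $E$. Whenever an interior vertex of that arc has the same image under $\psi\circ h$ as one of its ends, identify it with that end. This splits the arc into loops and arcs between its ends, and may identify the two ends. Let $\kappa$ be the natural map from $Z$ and the special arcs into $P$.

**(ii)** For every loop $\pi$ of $H'$ whose image meets $X$, put $q_{\rm in}=p_{\rm in}$ and $q_{\rm out}=p_{\rm out}$. Add
$$x_{\rm in}\xrightarrow{\pi[q_{\rm in},q_{\rm out}]}x_{\rm out}.$$

**(iii)** For every link $\pi$ of $H'$ whose image meets $X$, put $q_{\rm in}=\min(p_{\rm in},q_0)$ and $q_{\rm out}=\max(p_{\rm out},q_l)$. Add
$$x_0\xrightarrow{\pi[q_{\rm in},q_0]}x_0
\xrightarrow{\pi[q_0,q_1]}x_1\ \cdots\
\xrightarrow{\pi[q_{l-1},q_l]}x_l
\xrightarrow{\pi[q_l,q_{\rm out}]}x_l .$$

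Every added arc, and every identification of two nodes, joins nodes that are equal or adjacent in the skeleton of $E$. Hence the skeleton of $P$ is a minor of the skeleton of $E$. All labels are factors of existing labels, so they are words over $\mathbb B$.

*The homomorphism $P\to G$.* Use $\mu$ on the nodes, $\psi\circ h$ on the arcs from (i), and $\varphi$ on the arcs from (ii) and (iii). Since $x_{\rm in},x_{\rm out}\in Z$, the Claim gives
$$\varphi(\pi(q_{\rm in}))=\mu(x_{\rm in})=\psi(h(x_{\rm in})),\tag{3}$$
and likewise for $q_{\rm out}$. Together with the Claim, this shows that the definitions agree at the ends of all arcs and respect all identifications. The distinguished tuple is preserved because it lies in $Z$.

*A homomorphism $H'\to P$.* Use $\kappa\circ g$ on $V$ and on the arcs whose image avoids $X$. On any other arc $\pi$, use $\kappa\circ g$ up to position $q_{\rm in}$ and from position $q_{\rm out}$ onwards. This is defined because $q_{\rm in}\le p_{\rm in}$ and $q_{\rm out}\ge p_{\rm out}$. Map the part in between along the arcs added for $\pi$.

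We must check that $\kappa(g(\pi(q_{\rm in})))=x_{\rm in}$ in $P$. This is immediate if $q_{\rm in}=p_{\rm in}$. Otherwise $g(\pi(q_{\rm in}))$ is interior to a special arc with end $x_{\rm in}$, and by (3) it was identified with $x_{\rm in}$ in (i). The check at $q_{\rm out}$ is symmetric.

Since $H'\models\Gamma$, we obtain $P\models\Gamma$. This proves Theorem 3. ∎

## 5. Certificates

Let $Q$ be the state set of the disjoint union of the NFAs of $\Gamma$, taken without $\varepsilon$-transitions. For $p,q\in Q$, the *basic language* $L_{p,q}$ consists of the words leading from $p$ to $q$. In a database $D$, write
$$(u,p)\leadsto_D(v,q)$$
if some walk from $u$ to $v$ has its label in $L_{p,q}$. This relation is reflexive, transitive and preserved by homomorphisms.

We also use the classical behaviour tables of two-way automata, which go back to Shepherdson. The *type* $\tau(w)$ of $w\in\mathbb B^+$ is the relation $\leadsto$ of the path spelling $w$, restricted to $\{\text{first vertex},\text{last vertex}\}\times Q$.

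There are at most $2^{4|Q|^2}$ types. Cutting walks at the junction of $w$ and $w'$ shows that $\tau(ww')$ is computable from $\tau(w)$ and $\tau(w')$ by a transitive closure. So the language $K_\tau$ of words of type $\tau$ has an automaton constructible in exponential time. A *composite language* is a concatenation of at most $n+1$ languages $K_\tau$.

A *candidate* is a query of the same arity as $\Gamma$, without repeated atoms, whose atoms are all basic except for at most $n$ composite ones.

A *$k$-certificate* is a pair of candidates $(\theta,\delta)$ such that:

1. $\theta$ has at most $s$ variables;
2. $\delta$ has at most $b$ variables and width at most $k$;
3. some map from the variables of $\delta$ to those of $\theta$ preserves the output tuple and sends each atom to an atom with the same label;
4. $\delta\sqsubseteq\Gamma$.

Conditions 3 and 4 imply $\theta\sqsubseteq\delta\sqsubseteq\Gamma$. The query $\theta$ itself need not have small width.

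**Lemma 5.** If $\Gamma$ has semantic width at most $k$ and $G\models\Gamma$, then $G\models\theta$ for some $k$-certificate $(\theta,\delta)$.

The proof shortens non-branching paths in a decomposition, an idea taken from the Key Lemma of [2]. Here we compare bags by their images in $G$.

**Proof.** Apply Theorem 3 to a union of width at most $k$ equivalent to $\Gamma$. We obtain $\mu:P\to G$, where the skeleton of $P$ has width at most $k$ and the image $S$ of its nodes has size at most $s$.

Fix a disjunct $\gamma$ of $\Gamma$ and an assignment $\beta$ witnessing $P\models\gamma$. Call an arc of $P$ *marked* if its interior contains a value of $\beta$. There are at most $n$ marked arcs. The values of $\beta$ cut each of them into *pieces* with labels $w_0,\dots,w_c$, where $c\le n$. Associate with that arc the composite language $K_{\tau(w_0)}\cdots K_{\tau(w_c)}$.

Let $Y$ consist of the values of $\beta$ and the ends of the marked arcs.

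*The query $\theta$.* Its variable set is $S$, and its output tuple is the distinguished tuple of $G$. Its atoms are:

- $a\xrightarrow{L_{p,q}}a'$ whenever $a,a'\in S$ and $(a,p)\leadsto_G(a',q)$;
- for each marked arc from $x$ to $y$, an atom from $\mu(x)$ to $\mu(y)$ with the associated composite language.

The identity assignment witnesses $G\models\theta$.

*A labelled tree.* Take a decomposition $(T,(B_t)_t)$ of the skeleton of $P$ of width at most $k$. In the path-width setting, $T$ is a path. Label each $t$ by $S_t=\mu(B_t)$.

For each variable $y$ of $\gamma$, choose an *anchor* in $T$. Its bag must contain $\beta(y)$ if that is a node, and otherwise both ends of the arc containing $\beta(y)$.

Let $t,t'$ be anchors, let $t=t_0,\dots,t_l=t'$ be the path between them, and let $z\in B_t$ and $z'\in B_{t'}$. Then:

- **(T1)** If $z=z'$, then $\mu(z)\in S_{t_i}$ for all $i$.
- **(T2)** If $(z,p)\leadsto_P(z',q)$, there is a chain
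$$(\mu(z),p)=(a_0,p_0)\leadsto_G\cdots\leadsto_G(a_{l+1},p_{l+1})=(\mu(z'),q)$$
with $a_i,a_{i+1}\in S_{t_i}$ for $0\le i\le l$.

Property (T1) follows from the connectedness condition on decompositions.

For (T2), fix a witnessing walk and run. For $1\le i\le l$, let $T_i$ be the component containing $t_i$ after deleting the edge $t_{i-1}t_i$. Take the first visit of the walk to a node that occurs in a bag of $T_i$. That node also occurs in a bag outside $T_i$, because it is the initial node $z$ or shares a bag with the previously visited node. Hence it lies in $B_{t_{i-1}}\cap B_{t_i}$. Since $T_1\supseteq\dots\supseteq T_l$, these visits occur in nondecreasing order. Their images under $\mu$, with the states of the run, form the required chain.

*Shrinking the tree.* Restrict $T$ to the smallest subtree containing the anchors. Call a tree vertex *key* if it is an anchor or has degree at least three. There are at most $2n$ key vertices. They are joined by fewer than $2n$ paths with no key vertex in their interior.

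If two interior vertices of one such path have the same label, contract the subpath between them to a single vertex with that label. A path between anchors contains all of this subpath or none of it. So (T1) is preserved, and (T2) is preserved by transitivity of $\leadsto_G$.

Repeat as long as possible. There are at most $\sigma=\min\{2^s,(s+1)^{k+1}\}$ labels, so the resulting tree has at most $2n+2n\sigma\le4n\sigma$ vertices. It is a path if $T$ was.

*The query $\delta$.* Take the pairs $(t,a)$ with $t$ in the resulting tree and $a\in S_t$. Identify $(t,a)$ with $(t',a)$ whenever $t,t'$ are adjacent and both pairs exist. The classes $[t,a]$ are the variables of $\delta$. There are at most $4n\sigma s=b$ of them.

For a node $z\in Y$, put $\hat z=[t,\mu(z)]$, where $t$ is any anchor with $z\in B_t$. By (T1), this is well defined. The output tuple of $\delta$ is the image of the tuple of $P$ under $z\mapsto\hat z$. Its atoms are:

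- $[t,a]\xrightarrow{L_{p,q}}[t,a']$ whenever $a,a'\in S_t$ and $(a,p)\leadsto_G(a',q)$;
- for each marked arc from $x$ to $y$, an atom from $\hat x$ to $\hat y$ with the associated composite language.

The bags $\{[t,a]:a\in S_t\}$ form a decomposition of width at most $k$. The map $[t,a]\mapsto a$ satisfies condition 3.

*The containment $\delta\sqsubseteq\Gamma$.* Suppose $D\models\delta$ through an assignment $\alpha$. Define a map $\alpha'$ from $Y$ to $D$ as follows. For a node $z$, put $\alpha'(z)=\alpha(\hat z)$. For each marked arc, choose a walk witnessing its composite atom, and split the walk according to the factors $K_{\tau(w_i)}$. Send the interior cut points of the arc to the corresponding cut points of this walk.

We claim that, for $u,v\in Y$,
$$(u,p)\leadsto_P(v,q)\ \Longrightarrow\ (\alpha'(u),p)\leadsto_D(\alpha'(v),q).\tag{4}$$
By reflexivity and transitivity, it suffices to consider a nonempty walk with no interior visit to $Y$.

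If the walk uses an edge of a marked arc, it stays within one piece and starts and finishes at ends of that piece. The corresponding walk in $D$ is a homomorphic image of a path of the same type. This gives (4).

Otherwise $u$ and $v$ are nodes. Then (T2) gives a chain of basic atoms of $\delta$ from $\hat u$ to $\hat v$, whose states lead from $p$ to $q$. Applying $\alpha$ gives (4).

By (4), the assignment $\alpha'\circ\beta$ witnesses $D\models\gamma$. ∎

## 6. Proof of Theorems 1 and 2

Here *exponential* means $2^{\mathrm{poly}(\|\Gamma\|)}$, with a polynomial independent of $k$. If $k\ge n$, accept and return $\Gamma$. Otherwise run the following algorithm.

1. Enumerate the candidates $\theta$ with variables in $\{1,\dots,s\}$.
2. For each $\theta$, search for a candidate $\delta$ with variables in $\{1,\dots,b\}$ such that $(\theta,\delta)$ is a $k$-certificate. If one exists, retain $\theta$ and one such query $\delta_\theta$.
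3. Let $\Theta$ be the union of the retained $\theta$, and let $\Delta^*$ be the union of the $\delta_\theta$. Accept, returning $\Delta^*$, if and only if $\Gamma\sqsubseteq\Theta$.

An empty union denotes the unsatisfiable query.

**Correctness.** We always have $\Theta\sqsubseteq\Delta^*\sqsubseteq\Gamma$, and $\Delta^*$ has width at most $k$. If the algorithm accepts, then $\Gamma\equiv\Delta^*$. Conversely, if $\Gamma$ has semantic width at most $k$, Lemma 5 gives $\Gamma\sqsubseteq\Theta$. All languages are over $\mathbb B$, so $\Delta^*$ is one-way in the one-way setting.

**Sizes.** A basic label is specified by two states, and a composite label by at most $n+1$ types. So each $\theta$ has a description of polynomial length, and there are exponentially many choices of $\theta$. Each has at most $s^2|Q|^2+n$ atoms, with automata of at most exponential size.

Since $b\le4ns2^s$, every $\delta$ considered has exponential size. We retain only one $\delta$ for each $\theta$. Hence both $\Theta$ and $\Delta^*$ have exponential size.

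**Space.** The candidates $\delta$ are examined one at a time. Conditions 1–3 can be checked by exhaustive search in space polynomial in $\|\delta\|+\|\theta\|$. Condition 4 can be checked in deterministic exponential space by Fact A and Savitch's theorem.

For the final containment, Fact A gives nondeterministic space
$$O\Bigl(\|\Gamma\|+\|\Theta\|^{\,c(s^2|Q|^2+n)}\Bigr)=2^{\mathrm{poly}(\|\Gamma\|)},$$
because the base is exponential and the exponent is polynomial. Savitch's theorem makes this test deterministic as well.

This proves the upper bound in Theorem 1, and Fact B gives the matching lower bound. The union $\Delta^*$ proves Theorem 2. ∎

**Remark.** For tree-width $k\ge2$, composite atoms can be avoided. In Lemma 5, first make all values of $\beta$ into nodes. This only subdivides arcs, which preserves tree-width at most $k$, and it replaces $s$ by $s+n$. No arc is then marked. So, for fixed $k\ge2$, every UC2RPQ of semantic tree-width at most $k$ is equivalent to a union of *polynomial-size* queries of tree-width at most $k$.
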